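\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\TMF}{TMF}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Isog}{Isog}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\colim}{colim}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mfg}{\mathcal{M}_{\mathrm{fg}}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Otop}{\mathcal{O}^{\mathrm{top}}}
\newcommand{\OO}{\mathbf{O}^{\mathrm{top}}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\K}{\mathcal{K}}
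\newcommand{\LT}{\mathrm{LT}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\upi}{\underline{\pi}}
\newcommand{\wh}{\widehat}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem*{theoremnonum}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{All stable operations on topological modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davies constructed stable Hecke operators on $\TMF$ by making the Goerss--Hopkins--Miller sheaf functorial in spans of isogenies. We calculate the group of all homotopy classes of maps between any two spectra of topological modular forms with level structure. In level one, an operator on modular forms lifts to $\TMF$ exactly when it preserves congruences, and the lift is unique. We also show that Hecke correspondences are dense among $p$-local stable operations of every degree, and that every multiplicative operation over $\Z[\frac1N]$ comes from a quasi-isogeny. As applications, we prove Davies' conjecture on $\pi_0\TMF_0(n)$ and the Hecke composition formula with no auxiliary primes inverted.
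\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Davies \cite{Dav} lifted the Adams operations, Hecke operators and Atkin--Lehner involutions from modular forms to the spectrum $\TMF$. This article determines which operators on modular forms lift to $\TMF$, and in how many ways. The primes $2$ and $3$ are included throughout, as are arbitrary level structures. We prove that:
\begin{itemize}
\item every integral operator lifts, uniquely up to an explicit $2$-torsion group which vanishes for the levels $\Gamma_0(N)$, $\Gamma_1(N)$ and $\Gamma(N)$ (Ths.\ \ref{A} and \ref{B});
\item isogenies account for all operations, approximately in the additive case and exactly in the multiplicative case (Ths.\ \ref{C} and \ref{D});
\item Davies' conjecture on the edge map is true, and his composition, commutativity and nonexistence theorems for Hecke operators hold without their extra hypotheses (Ths.\ \ref{E} and \ref{F}).
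\end{itemize}

\subsection*{Motivation}

Write $\M$ for the moduli stack of elliptic curves. Let $\Isog$ be the category of stacks $X$ \'etale over $\M$, where a morphism is a map $f\colon X\to Y$ together with an isogeny $E_X\to f^\ast E_Y$ of invertible degree. Let $\fin$ be the class of finite morphisms over $\M$. Our starting point is the following.

\begin{theoremnonum}[{Davies \cite[Th.A, Prs.1.11 \& 1.18]{Dav}}]
The Goerss--Hopkins--Miller sheaf extends to compatible functors $\Otop\colon\Isog^{\mathrm{op}}\to\CAlg$ and $\OO\colon\Span_\fin(\Isog)\to\Sp$. On descent spectral sequences they induce the algebraic pullbacks and traces, and each transfer is linear over its target.
\end{theoremnonum}

This theorem gives the operations $\psi^k$, $\T_n$ and $w_Q$. It does not say whether there are other operations, nor when two spans induce the same one. The second question already matters for Hecke operators, because the classical Hecke relations are false at the level of spans (Rmk.\ \ref{spans}). In \cite{Dav} the formula for $\T_m\circ\T_n$ is proved after inverting $\gcd(6,\phi(mn))$, and without this localisation $\T_m$ and $\T_n$ are shown to commute for coprime $m,n$. We answer both questions by enlarging the source of $\OO$, at the level of homotopy categories, until the functor becomes full.

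\subsection*{Main results}

Fix a subring $\Lambda\subseteq\Q$. A \emph{level} over $\Lambda$ is a finite \'etale morphism $X\to\M_\Lambda$. It has an $\E_\infty$-ring $\TMF(X)$, whose rational homotopy is the ring
\[\MF(X)_\Q=\bigoplus_{k\in\Z}\MF_k(X)\otimes\Q,\qquad \MF_k(X)=H^0(X,\omega^{\otimes k}).\]
Write $K(X)$ for the kernel of the edge map $\pi_0\TMF(X)\to\MF_0(X)$. A \emph{quaternionic point} of $X$ is an isomorphism class of $\overline{\F}_2$-points whose automorphism group is isomorphic to $Q_8$. By Th.\ \ref{E} below, $K(X)$ is an $\F_2$-vector space whose dimension is the number of such points.

The map from $\M$ to the moduli stack $\Mfg$ of formal groups is affine and flat. For a level $Y$, let $F_Y$ be the flat sheaf of algebras on $\M_\Lambda$ whose relative spectrum is $\M_\Lambda\times_{\Mfg}Y$. As $\Mfg$ is rationally $B\G_m$, we have
\[F_Y\otimes\Q=\bigoplus_k\MF_k(Y)\otimes\omega^{\otimes-k}\otimes\Q.\]
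Hence a weight-preserving linear map $\MF(Y)_\Q\to\MF(X)_\Q$ is the same as a map $F_Y\otimes\Q\to\O_X\otimes\Q$ of modules on $\M_\Lambda$. Call it \emph{integral} if it carries $F_Y$ into $\O_X$, and write
\[\Op(Y,X)=\Hom_{\M_\Lambda}(F_Y,\O_X)=\Hom_{\Mfg}(\O_Y,\O_X)\]
for the group of integral operators. The last expression shows that these are the morphisms of an additive category $\Op$.

\begin{theoremalph}\label{A}
For all levels $X,Y$ over $\Lambda$, the action on modular forms gives a short exact sequence
\[0\to K(X\times_\M Y)[[\Z_2^\times/\pm1]]\to[\TMF(Y),\TMF(X)]\to\Op(Y,X)\to0.\]
In particular, on levels without quaternionic points, $\OO$ factors on homotopy categories as
\[\mathrm{h}\Span_\fin(\Isog)\to\Op\to\mathrm{h}\Sp,\]
and the second functor is fully faithful. The levels $\M$, $\M_0(N)$, $\M_1(N)$ and $\M(N)$ have no quaternionic points.
\end{theoremalph}

Here $K[[\Z_2^\times/\pm1]]=\lim_rK[(\Z/2^r)^\times/\pm1]$. The kernel can be nonzero, for example when $X=Y=\M(3)/Q_8$.

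In level one, the theorem can be phrased in terms of $q$-expansions. Let $D_\Lambda\subseteq\MF(\M)_\Q$ be Katz's ring of \emph{divided congruences}. It consists of the finite sums $\sum f_k$ of rational modular forms of different weights such that $\sum f_k(q)\in\Lambda\otimes\Z((q))$.

\begin{theoremalph}\label{B}
The ring $[\TMF_\Lambda,\TMF_\Lambda]$ is isomorphic to the ring of weight-preserving $\Q$-linear endomorphisms of $\MF(\M)_\Q$ which carry $D_\Lambda$ into itself.
\end{theoremalph}

The next two theorems describe the images of Davies' two functors. Let $W_m$ classify triples $(E,y,\phi)$, where $y$ is a point of $Y$ and $\phi\colon E\to E_y$ is an isogeny of degree $m\in\Lambda^\times$. It is a level through $E$. A class $\alpha\in\pi_d\TMF(W_m\times_\M X)$ defines an operation
\[\T_m^\alpha\colon\Sigma^d\TMF(Y)\to\TMF(X):\]
pull back along $(y,\phi)$, multiply by $\alpha$, and transfer to $X$. For $X=Y=\M$ these are the \emph{derived stable Hecke operators} of \cite[Var.2.11]{Dav}.

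\begin{theoremalph}\label{C}
Let $X,Y$ be levels over $\Z_{(p)}$, let $d$ be an integer, and let $\theta\colon\Sigma^d\TMF(Y)\to\TMF(X)$ be a map of spectra. For every map $x$ from a finite spectrum to $\Sigma^d\TMF(Y)$, there is a finite sum $h$ of operators $\T_m^\alpha$ with $p\nmid m$ such that $\theta x\simeq hx$. If $\theta x$ is null for all such $x$, then $\theta$ is null.
\end{theoremalph}

A \emph{$\Lambda$-quasi-isogeny} from $E$ to $E'$ is an element of $\Hom(E,E')\otimes\Lambda$ with an inverse in $\Hom(E',E)\otimes\Lambda$.

\begin{theoremalph}\label{D}
Let $X,Y$ be levels over $\Lambda=\Z[\frac1N]$, where $N\geq1$. Maps $\TMF(Y)\to\TMF(X)$ of rings in $\mathrm{h}\Sp$ correspond bijectively to isomorphism classes of pairs $(f,\phi)$, where $f\colon X\to Y$ is a morphism and $\phi\colon E_X\to f^\ast E_Y$ is a $\Lambda$-quasi-isogeny. Each such map lifts to a map of $\E_\infty$-rings. The ring endomorphisms of $\TMF[\frac1N]$ are exactly the operations $\psi^k$ for positive $k\in\Z[\frac1N]^\times$.
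\end{theoremalph}

The proof of Th.\ \ref{A} begins with the following calculation. Its last sentence is \cite[Conj.1.21]{Dav}.

\begin{theoremalph}\label{E}
For every level $X$, the edge map $\pi_0\TMF(X)\to\MF_0(X)$ is surjective. Its kernel is an $\F_2$-vector space whose dimension is the number of quaternionic points of $X$. In particular, $\pi_0\TMF_0(n)\to\MF_0(\M_0(n))$ is an isomorphism for all $n\geq1$.
\end{theoremalph}

Finally, we return to the Hecke operators themselves. Write $\T_n^\cl$ for the classical operator.

\begin{theoremalph}\label{F}
Let $m,n$ be positive integers.
\begin{enumerate}
\item Up to homotopy, $\T_n$ is the only endomorphism of $\TMF[\frac1n]$ which acts on modular forms by $n\T_n^\cl$.
\item There are homotopies of endomorphisms of $\TMF[\frac1{mn}]$
\[\T_m\circ\T_n\simeq\sum_{d\mid m,n}d\,\psi^d\,\T_{mn/d^2}\simeq\T_n\circ\T_m.\]
\item If a prime $p$ divides $n$, then no endomorphism of the $p$-completion $\TMF_p$ acts on modular forms by a nonzero multiple of $\T_n^\cl$.
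\end{enumerate}
\end{theoremalph}

We deduce that $\TMF[\frac1N]$ is a module over an $\E_\infty$-lift of the classical Hecke ring (Cor.\ \ref{heckering}). Apart from that corollary, our results concern homotopy classes. We do not calculate spaces of $\E_\infty$-maps.

\section*{Related work}

The model for Th.\ \ref{B} is the description of stable operations in $K$-theory by Adams--Harris--Switzer \cite{AHS} and Adams--Clarke \cite{AC}. For complex orientable forms of elliptic cohomology, cooperations were related to Katz's divided congruences \cite{Katz} by Clarke--Johnson \cite{CJ}, Baker \cite{Bak95} and Laures \cite{Lau}. With $6$ inverted, Th.\ \ref{B} is essentially dual to their results. The difficulty lies at $2$ and $3$, where Landweber exactness is not available.

Behrens--Lawson \cite{BL} proved density theorems for isogenies in the Morava stabiliser group. Behrens--Ormsby--Stapleton--Stojanoska \cite{BOSS} studied $\TMF\otimes\TMF$ at the prime $2$ by mapping it to spectra $\TMF_0(n)$, and our evaluation maps in \S\ref{approx} are of this kind. The way we turn injectivity into a factorisation is borrowed from the Mittag-Leffler modules of Raynaud--Gruson \cite{RG}. The idea behind Pr.\ \ref{algebraise}, that an integral formal group remembers an isogeny class, goes back to Honda \cite{Hon}; see also \cite{CC}. The homotopy fixed point calculations which we need are due to others and are listed in \S\ref{wild}. In a different direction, Grossman-Naples \cite{GN} has constructed a moduli stack of isogenies of oriented elliptic curves.

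\section*{Outline}

In \S\ref{modules} we study $\TMF$-modules locally on the $j$-line and prove Th.\ \ref{E}. In \S\ref{approx} we approximate $\TMF\otimes\TMF(Y)$ by Hecke correspondences (Pr.\ \ref{factor}), which is the main step, and deduce Th.\ \ref{C}. In \S\ref{additive} we prove Ths.\ \ref{A} and \ref{B}. In \S\ref{applications} we prove Ths.\ \ref{D} and \ref{F}.

\section*{Notation}

A level over $\Lambda$ descends to some $\Z[\frac1N]\subseteq\Lambda$, and $\TMF(X)$ is the $\Lambda$-localisation of the corresponding section of $\Otop$. Pullbacks and transfers are localised in the same way. We omit affine pushforwards from the notation for sheaves. Homotopy classes of $R$-module maps are written $[-,-]_R$. Numbered references to \cite{Dav} are to the arXiv version.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Modules over $\TMF$ and the edge map}\label{modules}

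From here to the end of \S\ref{kernelsec} we fix a prime $p$, and all levels are over $\Z_{(p)}$ unless stated otherwise.

\subsection{Homotopy sheaves and completions}

Put $R=\TMF_{(p)}$ and $R_0=\pi_0R$. The edge map identifies $R_0$ with $\Z_{(p)}[j]$, and each $\pi_dR$ is a finitely generated $R_0$-module \cite{Bau,BR}. The homotopy groups of compact $R$-modules are therefore finitely generated over $R_0$.

Let $\nu=3$ if $p\neq3$ and $\nu=4$ if $p=3$. Put $G=\mathrm{GL}_2(\Z/\nu)$ and $R'=\TMF(\M(\nu))$. The ring $R'$ is even and weakly periodic, and $\M(\nu)=\Spec R'_0$ with $R_0'=\pi_0R'$. By \cite[Ths.7.2 \& 7.6]{MM}, global sections identify quasi-coherent $\Otop$-modules with $\TMF$-modules, and $R\to R'$ is a faithful $G$-Galois extension. For an $R$-module $P$ we write
\[\upi_tP=\pi_t(R'\otimes_RP).\]
This is a $G$-equivariant $R'_0$-module, or equivalently a quasi-coherent sheaf on $\M_{\Z_{(p)}}$, and we use both points of view. The descent spectral sequence $H^s(G,\upi_tP)\Rightarrow\pi_{t-s}P$ has a horizontal vanishing line on a finite page \cite[\S4]{MM}.

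For a level $V$, the $R$-module $\TMF(V)$ is dualisable, hence compact, and $\upi_0\TMF(V)=\O_V$. The trace form of a finite \'etale map is perfect. So pulling back, multiplying and transferring defines an isomorphism
\begin{equation}\label{trace}
\pi_d\TMF(V\times_\M X)\xrightarrow{\ \simeq\ }[\Sigma^d\TMF(V),\TMF(X)]_R.
\end{equation}
For $d=0$, it identifies the edge map with the map which applies $\upi_0$.

\begin{lemma}\label{coop}
Let $Y$ be a level and $L=R\otimes\TMF(Y)$, viewed as an $R$-module through the first factor. Then $\upi_0L=F_Y$, and $\upi_tL=0$ for odd $t$. The composite
\[[\TMF(Y),\TMF(X)]=[L,\TMF(X)]_R\xrightarrow{\upi_0}\Op(Y,X)\]
sends a map to its action on modular forms.
\end{lemma}

\begin{proof}
Global sections commute with colimits, so $R'\otimes\TMF(Y)=\Gamma(Y,R'\otimes\Otop)$. By Landweber exactness, the sections of this sheaf on an affine \'etale $U\to Y$ are even, with $\pi_0$ the ring of functions on $\M(\nu)\times_{\Mfg}U$. The stack $\M(\nu)\times_{\Mfg}Y$ is an affine scheme, so the descent spectral sequence collapses. This proves the first claim. The second holds because the summand $\MF_k(Y)\otimes\omega^{\otimes-k}\otimes\Q$ of $F_Y\otimes\Q$ is generated by the image of $\pi_{2k}\TMF(Y)$.
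\end{proof}

For $p\leq3$ put $\m=(p,j)$ and $I_k=(p^k,j^k)$. For an $R$-module $P$ put
\[P/I_k=P\otimes_RR/p^k\otimes_RR/j^k,\qquad\wh P=\lim_kP/I_k.\]
For $p\geq5$ it is convenient to put $\m=I_k=R_0$ and $P/I_k=\wh P=0$. We use two standard consequences of the Artin--Rees lemma.
\begin{itemize}
\item[(AR1)] If $P$ is compact, the map of towers $\{\pi_dP/I_k\pi_dP\}_k\to\{\pi_d(P/I_k)\}_k$ is a pro-isomorphism. In particular, $\pi_d\wh P$ is the $\m$-adic completion of $\pi_dP$.
\item[(AR2)] If $Q$ is a finitely generated $R_0$-module, its $\m$-power torsion submodule is finite and meets $\m^kQ$ trivially for large $k$.
\end{itemize}

\subsection{Away from the wild point}

Call a connected level $V$ \emph{even} if $-1$ belongs to the automorphism group of each of its points, and \emph{odd} otherwise. The automorphism $-1$ acts on $V\to\M$ as a deck transformation, and it is the only involution of an elliptic curve. Hence all automorphism groups of an odd level have odd order.

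\begin{lemma}\label{tame}
Let $\p\neq\m$ be a prime of $R_0$ and $V$ a connected level. Let $P$ be $\TMF(V)$ or $R\otimes\TMF(V)$, put $O=\upi_0P_\p$, and let $T$ be any $R$-module.
\begin{enumerate}
\item If $2\notin\p$ or $V$ is odd, then $\pi_\ast(P_\p\otimes_RT)=(O\otimes_{R_0'}\upi_\ast T)^G$.
\item If $2\in\p$ and $V$ is even, then $R'_{0,\p}$ is faithfully flat over $R_{0,\p}$, and
\[O=R_0'\otimes_{R_0}O^G,\qquad\pi_0P_\p=O^G,\qquad\pi_\ast(P_\p\otimes_RT)=O^G\otimes_{R_0}\pi_\ast T.\]
\end{enumerate}
\end{lemma}

\begin{proof}
For part 1, flatness of $O$ gives $\upi_\ast(P_\p\otimes_RT)=O\otimes_{R_0'}\upi_\ast T$. The inertia group in $G$ of a point of $\Spec O$ embeds in the automorphism groups of its images in $\M$ and in $V$. Its order therefore divides $24$. At a point of characteristic $2$ or $3$ we have $j\neq0$, so the order divides $2$. Points of characteristic $2$ occur only if $V$ is odd, and then their inertia is trivial. Thus each inertia group has order invertible in the residue field, and $O$ has an element of $G$-trace $1$. Equivariant $O$-modules then have no higher cohomology, which proves part 1.

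In part 2, the element $j(j-1728)$ is a unit at $\p$. Hence $-1\in G$ acts trivially on $R'_{0,\p}$, and this ring is a $G/\{\pm1\}$-Galois extension of $R_{0,\p}$. As $V$ is even, $-1$ also acts trivially on $O$. Galois descent shows that $O=R_0'\otimes_{R_0}O^G$ and that $O^G$ is flat over $R_0$. So the $E_2$-page for $P_\p$ is that for $R$ tensored with $O^G$, and it is killed by $2$ in positive filtration.

We claim that $O^G$ consists of permanent cycles. The first differential which is nonzero on $O^G$ would be a derivation into an $O^G/2$-module. It would vanish on the functions $j_1,j_2$ pulled back from the $j$-invariants of $\M$ and $V$, since both come from $\pi_0R$. It is thus enough to show that $\Omega^1_{(O^G/2)/\F_2}$ is generated by $dj_1$ and $dj_2$. We may check this on the \'etale cover $O/2$. If $P=\TMF(V)$, it holds because the ordinary locus of $\M_{\F_2}$ is \'etale over the $j$-line. In the other case we use in addition that isomorphisms between two formal groups of height one form a pro-\'etale torsor. This makes $\Spec O/2$ pro-\'etale over the product of the ordinary loci of $\M(\nu)_{\F_2}$ and $V_{\F_2}$.

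The whole spectral sequence for $P_\p$ is now that for $R$ tensored with $O^G$. For $R$, the $0$-stem of the $E_\infty$-page lies in filtration zero. Hence $\pi_0P_\p=O^G$ and $\pi_\ast P_\p=O^G\otimes_{R_0}\pi_\ast R$. The formula for general $T$ follows by flatness.
\end{proof}

\subsection{At the wild point}\label{wild}

Let $p\leq3$. There is one supersingular curve $E_s$ over $\overline{\F}_p$ up to isomorphism, and $j(E_s)=0$. The group $\Gamma=\Aut(E_s)$ is $Q_8\rtimes C_3$ for $p=2$ and $C_3\rtimes C_4$ for $p=3$. Let $\Pi$ be the profinite group of semilinear automorphisms of $E_s$, an extension of $\mathrm{Gal}(\overline{\F}_p/\F_p)$ by $\Gamma$. Taking the fibre at $E_s$ identifies finite \'etale covers of $[\Spec\wh{R}'_0/G]$ with finite continuous $\Pi$-sets.

\'Etale algebras lift uniquely to $\E_\infty$-rings, and maps out of them are determined on $\pi_0$ \cite[\S7.5]{HA}. By Galois descent, a finite $\Pi$-set $S$ therefore gives a dualisable $\E_\infty$-$\wh R$-algebra $R^S$ with the following property.
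\begin{equation}\label{rigid}
\text{$\E_\infty$-$\wh R$-algebra maps $R^S\to P$ correspond to equivariant $\wh R_0'$-algebra maps $\upi_0R^S\to\upi_0P$.}
\end{equation}
For a level $V$ with fibre $V_s$ at $E_s$, the completion of $\TMF(V)$ is $R^{V_s}$.

Choose a model of $E_s$ over a finite field $\F_q$ over which all of $\Gamma$ is defined, and let $\LT$ be its Lubin--Tate spectrum. We use the following known calculations.
\begin{itemize}
\item[(i)] For $p=2$, the class $\Delta^8$ is a permanent cycle. The edge map of $\pi_dR$ is bijective for $d=0,64$. For $d=128$ it is surjective, with kernel $\Z/2$ generated by a class $\epsilon_5$ which is killed by a power of $c_4$, hence of $j$. For $p=3$, the class $\Delta^3$ is a permanent cycle and the edge map is bijective for $d=0,18,36,54$. See \cite{Bau} and \cite[Chs.9 \& 13]{BR}.
\item[(ii)] For $p=2$ and $H=C_2$ or $C_4$, the map $\pi_0\LT^{hH}\to(\pi_0\LT)^H$ is bijective. For $C_2$ this is part of the strong evenness of $\LT$ \cite{HS}. For $C_4$ it follows by completion from the calculation of $\pi_0\TMF_0(5)$ at $2$ in \cite{BO}; see also \cite{BBHS}.
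\end{itemize}

\begin{lemma}\label{wildedge}
The edge map of $\pi_0R^S$ is surjective. Its kernel is an $\F_2$-vector space whose dimension is the number of $\Gamma$-orbits in $S$ with stabiliser $Q_8$.
\end{lemma}

\begin{proof}
Enlarge $\F_q$ so that its absolute Galois group acts trivially on $S$, and make the finite \'etale base change from $\Z_p$ to $W(\F_q)$. This tensors the kernel and cokernel with $W(\F_q)$. It turns $R^S$ into $\prod\LT^{hH}$, with one factor for each orbit $\Gamma/H$ in $S$. We must show that the edge map of $\pi_0\LT^{hH}$ is surjective, with kernel $\F_q$ if $H=Q_8$ and zero otherwise.

For $H=\Gamma$ this follows from (i). In general, restriction and transfer make the edge map for $H$ a retract of the edge map for a Sylow $p$-subgroup of $H$. By (ii), it remains to treat the normal Sylow subgroup $H$ of $\Gamma$. We use a standard decomposition of $\LT^{hH}$ into shifts of $\LT^{h\Gamma}$.

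The quotient $\Gamma/H$ is cyclic of order $r=3$ for $p=2$ and $r=4$ for $p=3$, and it acts faithfully on the cotangent space of $E_s$. After enlarging $\F_q$, Hensel's lemma gives a unit $\delta\in\pi_{24/r}\LT$ with $\delta^r=\Delta$. Put $v=\delta^8$ for $p=2$ and $v=\delta^3$ for $p=3$. Its weight is $32$ or $9$, which is prime to $r$. So $\Gamma$ acts on $v$ through a faithful character of $\Gamma/H$.

In the homotopy fixed point spectral sequence for $H$, the class $v^r$ is a permanent cycle and $rv^{r-1}$ is a unit. By the Leibniz rule, $v$ is a permanent cycle. Decomposing into eigenspaces for $\Gamma/H$, this spectral sequence is the sum over $0\leq i<r$ of $v^{-i}$ times the spectral sequence for $\Gamma$. Its $0$-stem is thus the sum of the stems $0,64,128$ or $0,18,36,54$ for $\Gamma$. Now apply (i).
\end{proof}

\begin{lemma}\label{line}
A subgroup $Q_8\subseteq\Aut(E)$ preserves no nonzero cyclic subgroup of $E$ of odd order.
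\end{lemma}

\begin{proof}
The action on such a subgroup would be abelian, so the commutator $-1$ would act trivially.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
The edge map is a rational isomorphism, so we may localise at a prime $p\notin\Lambda^\times$. Its kernel and cokernel are finitely generated $R_0$-modules. They vanish at every $\p\neq\m$ by Lm.\ \ref{tame}. Hence they are $\m$-power torsion and equal to their completions, which Lm.\ \ref{wildedge} calculates.

The only point of $\M$ whose automorphism group contains $Q_8$ has $24$ automorphisms. If $n$ is even, then $\M_0(n)$ has no points of characteristic $2$. If $n>1$ is odd, none of its automorphism groups contains $Q_8$, by Lm.\ \ref{line}. The same then holds for its covers $\M_1(n)$ and $\M(n)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Approximation by Hecke correspondences}\label{approx}

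All statements in this section and in \S\S\ref{liftsec}--\ref{kernelsec} are additive in $Y$, so we fix a connected level $Y$. Write $L=R\otimes\TMF(Y)$, $F=F_Y$ and $Z=\M\times_{\Mfg}Y$. The points of $Z$ are triples $(E,y,\alpha)$ with $\alpha\colon\wh E\simeq\wh E_y$.

\subsection{Evaluation at isogenies}

For $p\nmid m$, the universal isogeny over $W_m$ defines a morphism $W_m\to Y$ in $\Isog$. Applying $\Otop$ and extending scalars gives a map of $\E_\infty$-$R$-algebras $L\to\TMF(W_m)$. On $\upi_0$ it is restriction along
\[W_m\to Z,\qquad(E,y,\phi)\mapsto(E,y,\wh\phi).\]
Indeed, the two maps have the same effect on modular forms.

\begin{mydef}
Let $W_{\leq a}$ be the disjoint union of the $W_m$ with $m\leq a$ and $p\nmid m$. Write $e_a\colon L\to P_a=\TMF(W_{\leq a})$ for the product of the maps above. An $R$-linear map out of $L$ is \emph{of Hecke type} if it factors through some $e_a$.
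\end{mydef}

By (\ref{trace}), the maps $L\to\Sigma^{-d}\TMF(X)$ of Hecke type correspond to the finite sums of operators $\T_m^\alpha$ of degree $d$.

\begin{lemma}\label{pure}
For every $R_0'$-module $Q$, the map $F\otimes_{R_0'}Q\to\prod_{p\nmid m}\O_{W_m}\otimes_{R_0'}Q$ is injective.
\end{lemma}

\begin{proof}
The modules $F$ and $\O_{W_m}$ are flat. So the class of $Q$ with this property is closed under submodules, extensions and directed unions. As $R'_0$ is Noetherian, we may assume that $Q$ is an algebraically closed field $k$. Let $E$ be the resulting curve over $k$ and $Z_E$ the fibre of $Z$. We must show that a function on $Z_E$ is zero if it vanishes at all points $(y,\wh\phi)$ with $\phi$ an isogeny of degree prime to $p$.

Suppose that $E$ is supersingular. The supersingular locus of $Y_k$ is reduced \cite[\S12.4]{KM}, and isomorphisms of formal groups of height two form a pro-\'etale torsor. So $Z_E$ is a profinite set. For supersingular $E_y$ we have $\Hom(E,E_y)\otimes\Z_p=\Hom(\wh E,\wh E_y)$, by Deuring and Tate. An isogeny close to an isomorphism of formal groups has degree prime to $p$. Hence our points are dense.

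Otherwise, $Z_E$ is a $\G_m$-torsor over $Y_k$ if $k$ has characteristic $0$, and a pro-\'etale $\Z_p^\times$-torsor over the ordinary locus of $Y_k$ if $k$ has characteristic $p$. In both cases it is reduced. A fibre which contains $\wh\phi$ contains the Zariski dense set of multiples $d\wh\phi$ with $p\nmid d$. It remains to see that each component of the curve $Y_k$ has infinitely many such fibres.

Each component surjects onto $\M_k$, so it suffices to know that the prime-to-$p$ isogeny class of $E$ is infinite. The algebra $\End(E)\otimes\Q$ is $\Q$ or an imaginary quadratic field. Take quotients of $E$ of prime degrees $\ell\neq p$, with $\ell$ inert in the second case. They are pairwise nonisomorphic, because $E$ has no endomorphism of degree $\ell\ell'$ for two distinct such primes.
\end{proof}

\subsection{Local factorisations}

For the moment let $p\leq3$, and put $\mathfrak o=\End(\wh E_s)=\End(E_s)\otimes\Z_p$. The fibre of $Z$ at $E_s$ is the profinite $\Pi$-set
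\[S=(Y_s\times\mathfrak o^\times)/\Gamma=\lim_rS_r,\qquad S_r=(Y_s\times(\mathfrak o/p^r)^\times)/\Gamma\quad(r\geq1).\]
Here $[y,x]=[\gamma y,\gamma x]$ for $\gamma\in\Gamma$, and $g[y,x]=[gy,gxg^{-1}]$ for $g\in\Pi$. The fibre of $W_m$ is the subset of those $[y,\phi]$ with $\phi\in\End(E_s)$ of degree $m$.

The ring $\upi_0\wh L$ is the completion of $F$. The projections $S\to S_r$ lift uniquely to equivariant maps from the \'etale algebras $\upi_0R^{S_r}$ to this completion. By (\ref{rigid}) we obtain compatible maps of $\E_\infty$-$\wh R$-algebras $t_r\colon R^{S_r}\to\wh L$. They induce equivalences
\begin{equation}\label{colimit}
\colim_rR^{S_r}/I_k\simeq L/I_k.
\end{equation}
To see this, note that on $\upi_0$ we have a map of flat modules over the Artinian ring $R'_0/I_k$ which is an isomorphism on geometric fibres.

\begin{lemma}\label{retract}
Let $p\leq3$. For every $r$ there are $a$ and an $\wh R$-linear map $s\colon\wh P_a\to\wh L$ with $s\,\wh e_a\,t_r\simeq t_r$.
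\end{lemma}

\begin{proof}
Let $z=[y,x]\in S$, with stabiliser $\Pi_z$. For each $g\in\Pi_z$ there is $\gamma_g\in\Gamma$ with $gy=\gamma_gy$ and $gxg^{-1}=\gamma_gx$. The equations
\[g\phi g^{-1}=\gamma_g\phi\qquad(g\in\Pi_z)\]
are $\Z$-linear conditions on the lattice $\End(E_s)$. Their solutions in that lattice are therefore dense among their solutions in $\mathfrak o$. Choose a solution $\phi\in\End(E_s)$ congruent to $x$ modulo $p^r$. Its degree is prime to $p$. The point $w=[y,\phi]$ is fixed by $\Pi_z$ and has the same image in $S_r$ as $z$.

The stabiliser of $w$ is open. By compactness it contains the stabiliser of the image $z'$ of $z$ in $S_{r'}$ for some $r'\geq r$. So there is a map of orbits $\Pi z'\to\Pi w$ over $S_r$. The preimage of $\Pi z'$ is an invariant clopen neighbourhood of $z$. Cover $S$ by finitely many such neighbourhoods, and make them disjoint by taking differences. For large $a$, this gives a continuous equivariant map $\rho\colon S\to(W_{\leq a})_s$ over $S_r$.

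Let $s$ be the map of $\E_\infty$-rings induced by $\rho$. Then $s\,\wh e_a\,t_r$ and $t_r$ are both induced by the projection $S\to S_r$, so they are homotopic by (\ref{rigid}).
\end{proof}

We now allow $p$ to be arbitrary again.

\begin{prop}\label{factor}
Let $c\colon C\to L$ be a map from a compact $R$-module.
\begin{enumerate}
\item There are $a,b$ such that for each $\mu\in\m^b$ there is a map $s_\mu\colon P_a\to L$ with $s_\mu e_ac\simeq\mu c$.
\item For each $k$ there are $a$ and a map $s\colon P_a\to\wh L$ such that $se_ac$ and $c$ agree in $[C,L/I_k]_R$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $C(a)$ be the fibre of $e_ac$. These compact modules form a tower. Let $T$ be the colimit of their duals, so that $\pi_0(P\otimes_RT)=\colim_a[C(a),P]_R$ for every $P$. The map $c$ defines a class $\xi\in\pi_0(L\otimes_RT)$, and by construction $\xi$ vanishes in each $\pi_0(\TMF(W_m)\otimes_RT)$.

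We claim that $\xi_\p=0$ for every prime $\p\neq\m$. In case 1 of Lm.\ \ref{tame}, the group $\pi_0(L_\p\otimes_RT)$ embeds in $F\otimes_{R_0'}Q$ with $Q=\upi_0T_\p$. In case 2 it embeds in $F\otimes_{R_0'}Q$ with $Q=R_0'\otimes_{R_0}\pi_0T_\p$. In the second case the components of $W_m$ are even, so the same description applies to them. In both cases, naturality shows that $\xi_\p$ maps to zero in every $\O_{W_m}\otimes_{R_0'}Q$. The claim follows from Lm.\ \ref{pure}.

Thus $\m^b\xi=0$ for some $b$. As $\m^b$ is finitely generated, there is one $a$ such that $\mu c$ vanishes on $C(a)$ for all $\mu\in\m^b$. Then $\mu c$ factors through $e_ac$, which proves part 1.

Part 2 is empty for $p\geq5$. For $p\leq3$, the map $C\to L/I_k$ factors through some $t_r/I_k$ by (\ref{colimit}). Now use Lm.\ \ref{retract}.
\end{proof}

\subsection{Density}

The spectrum $\TMF(Y)$ has countable homotopy groups, so it is the colimit of a sequence of finite spectra. Tensoring with $R$ gives compact modules $C_i$ and maps $c_i\colon C_i\to L$ with $L=\colim_iC_i$.

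\begin{prop}\label{dense}
Let $B$ be a compact $R$-module and $Q_i=[C_i,B]_R$. Let $H_i\subseteq Q_i$ be the submodule of restrictions of maps of Hecke type. Then the image of $Q_{i'}\to Q_i$ equals $H_i$ for all large $i'$, and $[L,B]_R=\lim_iQ_i$.
\end{prop}

\begin{proof}
Fix $i$ and write $J_{i'}\supseteq H_i$ for the image of $Q_{i'}$. Apply part 1 of Pr.\ \ref{factor} to $c_i$, with $\mu$ running through a finite set of generators of $\m^b$. By compactness, the maps $s_\mu$ and the homotopies $s_\mu e_ac_i\simeq\mu c_i$ lift to $C_{i'}$ for large $i'$. Hence $\m^bJ_{i'}\subseteq H_i$. By (AR2), the decreasing sequence $J_{i'}/H_i$ stabilises at a finite $\m$-power torsion module $J/H_i$.

Next fix $k$, and take $a$ and $s$ from part 2 of Pr.\ \ref{factor}. By (AR1) there is $k'\geq k$ such that the image of $[P_a,B/I_{k'}]_R$ in $[P_a,B/I_k]_R$ is contained in the image of $[P_a,B]_R$. For large $i'$, the reduction of $s$ lifts to a map $s'\colon P_a\to C_{i'}/I_{k'}$ such that $s'e_ac_i$ agrees modulo $I_k$ with the structure map $C_i\to C_{i'}$.

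Given $\theta\in Q_{i'}$, choose $u\colon P_a\to B$ which agrees modulo $I_k$ with $(\theta/I_{k'})s'$. Then $\theta|_{C_i}-ue_ac_i$ vanishes in $[C_i,B/I_k]_R$. We have shown that
\[J\subseteq H_i+\ker(Q_i\to[C_i,B/I_k]_R)\]
for every $k$. By (AR1), $J/H_i$ lies in $\m^k(Q_i/H_i)$ for every $k$. So $J=H_i$ by (AR2).

The same result for $\Sigma^{-1}B$ shows that the tower $[\Sigma C_i,B]_R$ is Mittag-Leffler. The Milnor sequence then gives $[L,B]_R=\lim_iQ_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
A map from a finite spectrum to $\TMF(Y)$ factors through a term of our chosen sequence. Apply Pr.\ \ref{dense} with $B=\Sigma^{-d}\TMF(X)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The group of stable operations}\label{additive}

Fix a second level $X$ and put $B=\TMF(X)$. By Th.\ \ref{E}, its proof, and (\ref{trace}), there are exact sequences
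\begin{equation}\label{finiteses}
0\to K(W_{\leq a}\times_\M X)\to[P_a,B]_R\xrightarrow{\upi_0}\Hom(\O_{W_{\leq a}},\O_X)\to0,
\end{equation}
in which the kernel is $\m$-power torsion. We now pass from $P_a$ to $L$.

\subsection{Existence of lifts}\label{liftsec}

\begin{prop}\label{lift}
The map $\upi_0\colon[L,B]_R\to\Op(Y,X)$ is surjective.
\end{prop}

\begin{proof}
Let $\varphi\colon F\to\O_X$ be given. Write $F_i\subseteq F$ for the image of $\upi_0c_i$. These coherent subsheaves exhaust $F$.

We first find a map $h_i$ of Hecke type with $\upi_0h_i=\varphi$ on $F_i$. Let $H_i'$ be the submodule of $\Hom(F_i,\O_X)$ given by maps of Hecke type. By (\ref{finiteses}), it consists of all maps which factor through some $\upi_0e_a$. Part 1 of Pr.\ \ref{factor} gives $\m^b\varphi|_{F_i}\subseteq H_i'$.

Now take $k$, $a$ and $s$ as in part 2. The composite $\wh\varphi\circ\upi_0s$ lies in the completion of $\Hom(\O_{W_{\leq a}},\O_X)$. It is thus congruent modulo $I_k$ to an element $u$ of that module, and $\varphi-u\circ\upi_0e_a$ maps $F_i$ into $I_k\O_X$. By Artin--Rees, the submodules $\Hom(F_i,I_k\O_X)$ define the $\m$-adic topology on the finitely generated $R_0$-module $\Hom(F_i,\O_X)$. So the class of $\varphi$ in $\Hom(F_i,\O_X)/H_i'$ is $\m$-power torsion and divisible by every power of $\m$. It vanishes by (AR2), and $h_i$ exists.

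Next we show that a subsequence of the $h_i$ converges. Fix $i$, and take the maps $s_\mu$ for $c_i$, where $\mu$ runs through finitely many generators of $\m^b$. For large $i',i''$, both $F_{i'}$ and $F_{i''}$ contain the images of all $\upi_0s_\mu$. Then $(h_{i'}-h_{i''})s_\mu$ is zero on $\upi_0$, so it is $\m$-power torsion by (\ref{finiteses}). It follows that $(h_{i'}-h_{i''})c_i$ is $\m$-power torsion.

By (AR2), for fixed $i$ the classes $h_{i'}c_i$ take only finitely many values. A diagonal argument gives a subsequence along which $h_{i'}c_i$ is eventually constant for every $i$. The eventual values are the restrictions of a map $\theta\colon L\to B$, and $\upi_0\theta=\varphi$.
\end{proof}

\subsection{The ambiguity in a lift}\label{kernelsec}

Let $\K$ be the kernel of $[L,B]_R\to\Op(Y,X)$. For $\theta\in\K$, each $\theta c_i$ is $\m$-power torsion, by part 1 of Pr.\ \ref{factor} and (\ref{finiteses}). If $p\geq5$, then Pr.\ \ref{dense} gives $\K=0$. For $p\leq3$, define
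\[\K_r=\{\theta\in\K\mid\wh\theta\,t_r\simeq0\}.\]

\begin{lemma}\label{complete}
For $p\leq3$ we have $\K=\lim_r\K/\K_r$.
\end{lemma}

\begin{proof}
Put $\K^i=\{\theta\in\K\mid\theta c_i\simeq0\}$. Membership of $\K$ can be tested on the $C_i$, so Pr.\ \ref{dense} gives $\K=\lim_i\K/\K^i$. We show that the two filtrations are cofinal in each other.

Let $\theta\in\K$. With $s$ as in Lm.\ \ref{retract}, the map $\wh\theta t_r$ factors through $\wh\theta s$. This lies in the kernel of the completion of (\ref{finiteses}). So $\wh\theta t_r$ is $\m$-power torsion, just as $\theta c_i$ is. By (AR1) and (AR2), each of these maps is null as soon as it is null modulo $I_k$, for some $k$ which depends only on $r$, respectively on $i$.

Let $\kappa$ be the $R$-linear dual of $R/I_k$. A map out of a module $P$ is null modulo $I_k$ exactly when its restriction to $P\otimes_R\kappa$ is null. The module $\kappa$ is a shift of $R/I_k$. So by (\ref{colimit}), the sequences $\{C_i\otimes_R\kappa\}_i$ and $\{R^{S_r}\otimes_R\kappa\}_r$ have the same colimit $L\otimes_R\kappa$. Their terms are compact $R$-modules. Hence the map from any term of one sequence to the colimit factors through a term of the other. This proves cofinality.
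\end{proof}

\begin{prop}\label{kernel}
For odd $p$ we have $\K=0$. For $p=2$ we have $\K\simeq K(X\times_\M Y)[[\Z_2^\times/\pm1]]$.
\end{prop}

\begin{proof}
We may assume $p\leq3$. Put $K=K(X\times_\M Y)$, viewed inside $[\TMF(Y),B]_R$ by (\ref{trace}).

Every isogeny of degree prime to $p$ is uniquely $d\phi_1$, with $d\geq1$ and $\ker\phi_1$ cyclic. At a quaternionic point of $W_m\times_\M X$, the group $Q_8$ preserves $\ker\phi_1$, so $\phi_1$ is an isomorphism by Lm.\ \ref{line}. The locus in $W_{d^2}$ where $\phi_1$ is an isomorphism is an open and closed copy of $Y$, and evaluation there corresponds to $\psi^d$. By Th.\ \ref{E},
\[K(W_{\leq a}\times_\M X)=\bigoplus_{d^2\leq a,\ p\nmid d}K.\]

Let $\theta\in\K$, and take $a$ and $s$ from Lm.\ \ref{retract}. Then $\wh\theta s$ is the completion of an element $u=(u_d)$ of this group, and
\[\wh u\,\wh e_a\,t_r\simeq\wh\theta\,s\,\wh e_a\,t_r\simeq\wh\theta\,t_r.\]
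So every class in $\K/\K_r$ is represented by a finite sum $\sum u_d\psi^d$ with $u_d\in K$. If $p=3$ or $Y$ is odd, then $K=0$ and Lm.\ \ref{complete} finishes the proof.

Suppose that $p=2$ and $Y$ is even. Take $r$ so large that $\pm1$ are the only elements of $\Gamma$ congruent to scalars modulo $2^r$. The map
\[Y_s\times\big((\Z/2^r)^\times/\pm1\big)\to S_r,\qquad(y,d)\mapsto[y,d]\]
is then an injection of $\Pi$-sets. It induces a projection of $R^{S_r}$ onto a direct factor, which is a product of copies of $R^{Y_s}$ indexed by $(\Z/2^r)^\times/\pm1$. The restriction of $\sum u_d\psi^d$ along $t_r$ is this projection followed by the map whose component at a class $\pm d_0$ is $\sum_{d\equiv\pm d_0}\wh u_d$.

Completion is injective on $K$. Hence $\K/\K_r\simeq K[(\Z/2^r)^\times/\pm1]$, compatibly in $r$. Apply Lm.\ \ref{complete}.
\end{proof}

\subsection{Assembling the primes}\label{glue}

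From now on $\Lambda$ is again an arbitrary subring of $\Q$.

\begin{proof}[Proof of Theorem \ref{A}]
Write $A=\TMF(Y)$ and $B=\TMF(X)$, and let $p$ run through the primes not invertible in $\Lambda$. The map $B\to\prod_pB_{(p)}$ is an equivalence modulo every prime. So $B$ is the pullback of
\[B_\Q\to B'\leftarrow\prod_pB_{(p)},\qquad B'=\Big(\prod_pB_{(p)}\Big)_\Q.\]
The groups $\pi_\ast B_{(p)}$ are even and torsion free for $p\geq5$, and rationally even for $p=2,3$. Hence $B'$ is even. As $A_\Q$ is also even, $[\Sigma A,B']=0$. It follows that
\[[A,B]=[A,B_\Q]\times_{[A,B']}\prod_p[A,B_{(p)}].\]
Maps into a rational spectrum are determined by their effect on homotopy groups. Since torsion occurs at only two primes, $\pi_\ast B'$ embeds in $\prod_p\pi_\ast B_\Q$. Thus a map $A\to B$ is the same as an operator $\MF(Y)_\Q\to\MF(X)_\Q$ together with a lift to $[A_{(p)},B_{(p)}]$ for each $p$. An operator is integral exactly when it is integral at each $p$. The exact sequence now follows from Prs.\ \ref{lift} and \ref{kernel}.

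The automorphism group of a supersingular $\overline{\F}_2$-point of $X\times_\M Y$ is the intersection in $\Gamma$ of automorphism groups of points of $X$ and $Y$. The only subgroups containing $Q_8$ are $Q_8$ and $\Gamma$. So if $X$ and $Y$ have no quaternionic points, neither does $X\times_\M Y$. On such levels the maps $[\TMF(Y),\TMF(X)]\to\Op(Y,X)$ are bijections compatible with composition. Their inverses define the fully faithful functor. The last assertion was checked in the proof of Th.\ \ref{E}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Th.\ \ref{A}, we must show that an operator $\varphi$ is integral exactly when it preserves $D_\Lambda$. Let $D'$ be the ring of functions on $\Spec\Lambda\times_{\Mfg}\M$, where $\Spec\Lambda$ carries $\wh\G_m$. It is torsion free, and $D'\otimes\Q=\MF(\M)_\Q$.

Put $\Lambda_q=\Lambda\otimes\Z((q))$. The formal group of the Tate curve is $\wh\G_m$, which gives a map $D'\to\Lambda_q$. Rationally this is $\sum f_k\mapsto\sum f_k(q)$. For $p\notin\Lambda^\times$, the scheme $\Spec D'/p$ is the Igusa tower. It is reduced, and irreducible by Igusa's theorem \cite[\S12.6]{KM}. The Tate curve lies over its generic point, so $D'/p\to\F_p((q))$ is injective. This gives $D'=D_\Lambda$, which is Katz's description of this ring.

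Similarly, $\Spec\F_p((q))$ dominates the integral stack $\M_{\F_p}$. So the integrality of $\varphi\colon F_\M\to\O_\M\otimes\Q$ can be tested after pulling back to the Tate curve. There $\varphi$ becomes the $\Lambda_q$-linear map
\[D'\otimes_\Lambda\Lambda_q\to\Lambda_q\otimes\Q,\qquad f\otimes1\mapsto(\varphi f)(q).\]
Its image lies in $\Lambda_q$ exactly when $\varphi(D_\Lambda)\subseteq D_\Lambda$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Applications to ring maps and Hecke operators}\label{applications}

\subsection{Multiplicative operations}

A ring map $\TMF(Y)\to\TMF(X)$ in $\mathrm{h}\Sp$ induces a map of algebras $F_Y\to\O_X$. Such a map is the same as a morphism $f\colon X\to Y$ with an isomorphism $\wh E_X\simeq f^\ast\wh E_Y$, up to isomorphism. We show that this pair determines the ring map, even in the presence of quaternionic points. We then show that it comes from a quasi-isogeny.

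\begin{lemma}\label{ringunique}
Two ring maps $\TMF(Y)\to\TMF(X)$ in $\mathrm{h}\Sp$ which agree on rational modular forms are equal.
\end{lemma}

\begin{proof}
By \S\ref{glue} and Pr.\ \ref{kernel} we may localise at $2$. By Lm.\ \ref{complete}, it suffices to compare the two induced maps $u,u'\colon R^{S_r}\to\wh B$ for each $r$. (For disconnected $Y$, take the union of the sets $S_r$ of its components.) These are algebra maps in the homotopy category of $\wh R$-modules, and they agree on $\upi_0$.

The diagonal of $S_r\times S_r$ defines an idempotent in $\pi_0(R^{S_r}\otimes_{\wh R}R^{S_r})$. After multiplication by it, the two inclusions of $R^{S_r}$ become homotopic. Let $\varepsilon\in\pi_0\wh B$ be its image under the product of $u$ and $u'$. Then $\varepsilon u\simeq\varepsilon u'$. The image of $\varepsilon$ in $\upi_0\wh B$ is $1$, so $\varepsilon$ is a unit, and $u\simeq u'$.
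\end{proof}

We use Faltings' theorem in the following form \cite[Ch.VI]{FW}. Over a finitely generated field of characteristic zero, the rational $\ell$-adic Tate module of an elliptic curve is semisimple and determines the curve up to isogeny.

\begin{prop}\label{algebraise}
Let $X$ be a level over $\Lambda=\Z[\frac1N]$, let $E=E_X$, and let $E'$ be any elliptic curve over $X$. Every isomorphism $\alpha\colon\wh E\to\wh E'$ is induced by a unique $\Lambda$-quasi-isogeny.
\end{prop}

\begin{proof}
Assume that $X$ is connected, hence integral. As $X$ is flat over $\Z$, homomorphisms of elliptic curves and of formal groups over it are determined by their derivatives. This proves uniqueness. For existence, let $U\to X$ be \'etale with $U$ a connected affine scheme.

First we show that $E_U$ and $E_U'$ are isogenous. At a closed point with residue field $\F_q$, the isomorphism $\alpha$ identifies the Frobenius endomorphisms $\pi$ of the two formal groups. Let $t,t'$ be the Frobenius traces of the two curves. Both $\pi^2-t\pi+q$ and $\pi^2-t'\pi+q$ vanish in the endomorphism ring of the formal group, which is a domain of characteristic zero. So $t=t'$. By Chebotarev's theorem for schemes of finite type over $\Z$ \cite{Ser}, the two rational Tate modules have the same character. Faltings' theorem gives an isogeny at the generic point. It extends to an isogeny $\phi\colon E_U\to E'_U$, as $U$ is normal \cite[Pr.I.2.7]{FC}.

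Next let $\lambda\in\O(U)$ be the derivative of $\alpha^{-1}\wh\phi$, which is nonzero. We claim that $\lambda\in\Q$. At an ordinary closed point of characteristic $p$, every endomorphism of $\wh E$ lies in $\Z_p$, so the value of $\lambda$ lies in $\F_p$. Such points are dense in $U_{\F_p}$, so $\lambda^p=\lambda$ at all points of characteristic $p$. The image of $U\to\Spec\Z[\lambda]$ contains a nonempty open set, and all closed points of this set must have prime residue field. This is impossible if $\lambda$ is transcendental. So $\Q(\lambda)$ is a number field in which almost all primes have degree one, and hence equals $\Q$.

Thus $\alpha$ has the same derivative as $\lambda^{-1}\phi\in\Hom(E_U,E'_U)\otimes\Q$. By uniqueness these elements descend to $X$. We obtain $b\alpha=a\wh\phi_1$, where $a,b$ are coprime nonzero integers and $\phi_1\colon E\to E'$ is an isogeny not divisible by any integer greater than $1$.

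Finally let $p\nmid N$. Since $X\to\M_\Lambda$ is surjective, $X$ has a supersingular point of characteristic $p$. Over the completed strict local ring at this point, $E[p^\infty]$ and $E'[p^\infty]$ are the $p$-divisible groups of $\wh E$ and $\wh E'$. So $\alpha$ induces an isomorphism between them. If $p\mid a$, then $\alpha$ kills $E[p]$, which is absurd. If $p\mid b$, then $\phi_1$ kills $E[p]$ over this ring, and hence over the integral stack $X$. This would make $\phi_1$ divisible by $p$. So $p\nmid ab$. Then $\phi_1$ is an isomorphism on these $p$-divisible groups, and $p\nmid\deg\phi_1$. Hence $\frac ab\phi_1$ is a $\Lambda$-quasi-isogeny.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
By Lm.\ \ref{ringunique} and Pr.\ \ref{algebraise}, ring maps inject into the set of classes of pairs $(f,\phi)$. Conversely, given a pair, choose a positive integer $k\in\Lambda^\times$ such that $k\phi$ is an isogeny. The operation $\psi^k$ on $\TMF(X)$ is an isomorphism on the descent spectral sequence, hence an equivalence. The map of $\E_\infty$-rings $(\psi^k)^{-1}\circ\Otop(f,k\phi)$ then realises the pair.

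Now let $X=Y=\M_\Lambda$. Write $\phi=k\phi_1$, with $k\in\Lambda^\times$ positive and $\phi_1$ an isogeny with cyclic kernel of order $d$. This kernel is a section of the connected cover $\M_0(d)\to\M_\Lambda$, which forces $d=1$. So $(f,\phi)$ is isomorphic to $(\mathrm{id},k)$.
\end{proof}

\subsection{The Hecke relations}

\begin{proof}[Proof of Theorem \ref{F}]
By \cite[Th.B]{Dav}, the operations $\T_n$ and $\psi^d$ act in weight $k$ by $n\T_n^\cl$ and $d^k$. Part 1 follows from Th.\ \ref{A}. For part 2, multiply the classical formula
\[\T^\cl_m\T^\cl_n=\sum_{d\mid m,n}d^{k-1}\T^\cl_{mn/d^2}\]
by $mn$. This shows that the three maps agree on modular forms, and Th.\ \ref{A} applies again.

For part 3, let $a\geq1$. The form $\Delta^{-24a}$, of weight $-288a$, lifts to $\pi_\ast\TMF$. The coefficient of $q^{-24an}$ in $\T_n^\cl\Delta^{-24a}$ is $n^{-288a-1}$. Classes in $\pi_\ast\TMF_p$ have $q$-expansions with coefficients in $\Z_p$. So if $c\T_n^\cl$ is realised, then $cn^{-288a-1}\in\Z_p$ for all $a$. As $p\mid n$, this forces $c=0$.
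\end{proof}

In the same way, every classical relation between Adams operations, Hecke operators and Atkin--Lehner involutions of level $\Gamma_0(N)$ holds up to homotopy on $\TMF_0(N)$, once the indices involved are inverted. Baker's operator on $\TMF[\frac1{6n}]$ acts by $\T_n^\cl$ \cite{Bak90}. So $\T_n$ is homotopic to $n$ times Baker's operator, as predicted in \cite{Dav}.

\begin{remark}\label{spans}
Part 2 of Th.\ \ref{F} does not come from equivalences in $\Span_\fin(\Isog)$. For a prime $\ell$, the two composites of the spans for $\T_\ell$ and $\T_{\ell^2}$ classify flags $H'\subset H\subset E$ with $|H|=\ell^3$. In one of them $|H'|=\ell$, and in the other $|H'|=\ell^2$. An equivalence of spans would preserve $H$. Over the locus where $H\simeq\Z/\ell\times\Z/\ell^2$, a trivialisation of $E[\ell]$ splits the first cover but not the second. So the two spans are inequivalent.
\end{remark}

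Let $\mathsf H$ be the free commutative monoid on symbols $T(\ell)$ and $T(\ell,\ell)$, for the primes $\ell\mid N$. Then $\Z[\mathsf H]$ is the classical Hecke ring at these primes. It contains elements $T(n)$ for positive $n\in\Z\cap\Z[\frac1N]^\times$, determined by the relations $T(m)T(n)=\sum_{d\mid m,n}d\,T(d,d)\,T(mn/d^2)$.

\begin{cor}\label{heckering}
The spectrum $\TMF[\frac1N]$ is a module over the $\E_\infty$-ring $\mathbf S[\mathsf H]$, in such a way that each $T(n)\in\pi_0\mathbf S[\mathsf H]=\Z[\mathsf H]$ acts by $\T_n$.
\end{cor}

\begin{proof}
We use a variant of the construction in \cite[Th.D]{Dav}. For $h=\prod T(\ell)^{a_\ell}T(\ell,\ell)^{b_\ell}$, let $V_h$ classify an elliptic curve $E$ together with a chain $C_{\ell,1}\subset\dots\subset C_{\ell,a_\ell}$ for each $\ell\mid N$, where $C_{\ell,i}\subset E$ is a subgroup of order $\ell^i$. Let $C$ be the sum of all these subgroups. We make $V_h$ a span from $\M$ to $\M$. Its transfer leg is given by $E$. Its other leg is given by $E/C$, with $\prod\ell^{b_\ell}$ times the quotient isogeny.

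The composite of $V_h$ and $V_{h'}$ classifies chains in $E$ together with chains in $E/C$. Append the $\ell$-primary parts of the preimages of the latter to the former. This identifies the composite with $V_{hh'}$. These identifications are unital and associative as maps of finite \'etale covers of $\M$. Spans of levels form a $(2,1)$-category whose $2$-morphisms are determined by such maps. So we have defined a functor $B\mathsf H\to\Span_\fin(\Isog)$.

Composing with $\OO$ gives a module structure in which $T(\ell)$ and $T(\ell,\ell)$ act by $\T_\ell$ and $\psi^\ell$. By part 2 of Th.\ \ref{F} and induction, $T(n)$ acts by $\T_n$.
\end{proof}

\end{document}
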